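\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{thrm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defns}[thm]{Definitions}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Aside}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\X}{\mathfrak X}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\rk}{rk}

\title{Every finite complex is a toric rigid analytic space,\\ up to homotopy and a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I show that any finite complex, multiplied by a compact torus, is homotopy equivalent to the Berkovich space of a smooth and proper rigid analytic space, over any non-Archimedean field. The spaces are glued from monomial charts and have strictly semistable models over $\Z[\![t]\!]$ with toric components.

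This classifies the affine manifolds that parametrise proper toric formal schemes, together with their tangent bundles, up to homotopy and stabilisation. It also shows that the cochain algebra of any finite complex is a retract of the de Rham algebra of a smooth proper rigid space.
\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Mumford \cite{Mumford} and of Kontsevich and Soibelman \cite{KS}, integral affine manifolds have served as blueprints for non-Archimedean analytic spaces. Macpherson \cite{part1,part2} identified this construction as the analytic counterpart of toric geometry. In his dictionary, a normal formal scheme proper over $\F_1[\![t]\!]$ is described by a finite cone complex whose slice at height one is an affine manifold $B$ without boundary \cite[\S\S7.3, 7.5]{part1}. The manifold need not be compact. Rather, it is \emph{of finite type}: it is the union of a finite complex of embedded, strongly convex rational polyhedra, some of which may be unbounded.

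For a complete toric variety, $B$ is a vector space. For a degenerating Abelian variety it is a compact torus. Macpherson stresses that this global topology is what distinguishes the formal theory from the algebraic one, and so one is led to ask:
\begin{align}\label{one}\text{\emph{Which homotopy types do proper toric analytic spaces have?}}\end{align}
This is a special case of a basic question of non-Archimedean geometry:
\begin{align}\label{two}\text{\emph{Which homotopy types do smooth proper rigid spaces have?}}\end{align}
In both, the homotopy type is that of the Berkovich space. The purpose of this paper is to show that, up to a product of circles, every finite homotopy type occurs in (\ref{one}), and hence in (\ref{two}).

\subsection*{Dual complexes}

By a theorem of Berkovich \cite{Berkovich}, a space with a strictly semistable model retracts onto the dual complex of the special fibre. Kapovich and Koll\'ar \cite{KK,Kollar} showed that the dual complex of a simple normal crossing variety can be arbitrary. It is another matter to ask that the variety be the special fibre of a proper family. For example, Cartwright \cite{Cartwright} proved that a closed surface of negative Euler characteristic is never the dual complex of a semistable degeneration of algebraic surfaces.

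On the cohomological side, Petrov and Zavyalov \cite{PZ} have proved formality for smooth proper $p$-adic rigid spaces that satisfy the weight-monodromy conjecture, and have given non-formal surfaces. We will see that without such a hypothesis, formality can fail in every way that it fails for finite complexes.

The closest ancestors of our examples are the compact complex manifolds of Inoue \cite{Inoue}, Tsuchihashi \cite{Tsuchihashi} and Sankaran \cite{Sankaran}; see also \cite{BO}. These are quotients of open subsets of toric varieties by groups of integer matrices, typically units of a number field. I take from them the use of such a unit, and the compactification by an invariant fan. The new ingredient is a way of cutting an arbitrary cubical complex out of a product of such examples without losing the compactification.

\subsection{Summary of results}

Throughout, $K$ is a finite connected simplicial complex, $T^n=(\R/\Z)^n$, and $k$ is a field complete with respect to a non-trivial non-Archimedean absolute value. There is no restriction on its characteristic or residue characteristic.

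\begin{thrm}[\ref{MAIN}]Let $K$ have dimension $d$, and put $n=2d+2$. There is a proper, strictly semistable formal scheme $\X$ of relative dimension $3n$ over $\Z[\![t]\!]$, glued from monomial charts by monomial maps, whose dual complex is homotopy equivalent to $K\times T^n$. The components of its special fibre are smooth complete toric varieties.

Consequently, over every $k$ there is a smooth, proper, geometrically connected rigid analytic space $X$ of dimension $3n$ with
\[ X^\mathrm{Berk}\simeq K\times T^n. \]\end{thrm}

In particular, every finite complex is a homotopy retract of a smooth proper rigid space, whose dimension depends only on that of the complex.

The tangent bundle of an integral affine manifold is the real span of a local system of lattices. Stably, this is the only constraint on the manifolds of question (\ref{one}).

\begin{thrm}[\ref{CLASS}]Let $\xi$ be a real vector bundle on $K$. The following are equivalent:
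\begin{enumerate}
\item for some $n$, there are an integral affine manifold $B$ of finite type and a homotopy equivalence $B\simeq K\times T^n$ under which $TB$ is stably the pullback of $\xi$;
\item $\xi$ is stably isomorphic to $F\otimes\R$ for a local system of lattices $F$ on $K$.
\end{enumerate}\end{thrm}

Some stabilisation is unavoidable here, since the only simply connected $B$ of finite type is a vector space (prop. \ref{SHARP}). I do not know whether the torus factor can be removed in question (\ref{two}) by leaving the toric category.

The topology of $K$ is visible in the coherent and de Rham cohomology of $X$.

\begin{thrm}[\ref{COH}]For the space $X$ above, $\RG(X,\sh O_X)$ is quasi-isomorphic as an algebra to the cochain algebra $C^*(K\times T^n;k)$. Up to quasi-isomorphism, $C^*(K;k)$ is a retract of the de Rham algebra $\RG(X,\Omega_X^\bullet)$.\end{thrm}

Finally, $X$ carries a simple normal crossing divisor $D$ with $K_X+D\sim0$. For $d\geq1$ the dual complex of $D$ is a closed manifold with fundamental group $\pi_1(K)\times\Z^n$ (prop. \ref{LOGCY}). By contrast, the dual complex of a projective log Calabi--Yau pair has no rational cohomology in intermediate degrees \cite{KX}.

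\subsection{Structural features}

It is easy to put an integral affine structure on an open manifold of any finite homotopy type: take an open subset of $\R^N$. The difficulty is to make it of finite type, which requires its ends to lie at infinity.

The ends of an affine manifold can lie at infinity even though geodesics reach them in finite time. This happens when the holonomy carries the points near an end to points far from the origin. We detect it by a \emph{gauge}, that is, a proper function homogeneous of degree one for the dilations.

In \S\ref{LIN} we start from a three-manifold $\R\times S^1\times\R$ whose dilations act on the first factor with sources at the integers and sinks at the half-integers. On its $n$th power, the resulting Morse complex is the cubical grid in $\R^n$. The points that flow away from a finite subcomplex of the grid form an open set with a gauge. The circles come along for the ride, and account for the factor $T^n$.

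In \S\ref{CONE} we show that a gauge yields a finite cone complex, and in \S\ref{FORM} we glue the formal scheme. No deformation theory is needed. Although $\X$ is visibly defined over $\F_1[\![t]\!]$, we construct it directly over $\Z[\![t]\!]$, and the proofs do not depend on \cite{part1}.

We will twice use the following fact \cite[lemma 70.1]{Munkres}:
\begin{itemize}\item[$(*)$] in a locally finite simplicial complex, the complement of a full subcomplex deformation retracts onto the full subcomplex spanned by the remaining vertices.\end{itemize}

\section{From complexes to linear manifolds}\label{LIN}

\subsection{Gauges}

\begin{defns}A \emph{linear manifold} is a Hausdorff manifold $B$ with an atlas of charts to $\R^N$ whose transition maps are locally given by elements of $\GL_N(\Z)$. In other words, it is a radiant integral affine manifold. It carries a local system of lattices $\Lambda_B\subset TB$ and an \emph{Euler field}, equal to $\sum x_i\partial/\partial x_i$ in each chart.

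If the Euler field is complete, it integrates to an action of $\R_{>0}$ by \emph{dilations}. A function $f:B\rightarrow[0,\infty]$ is \emph{homogeneous} if $f(\lambda b)=\lambda f(b)$ for all $\lambda>0$. We say that $B$ is \emph{gauged} if its Euler field is complete and it is equipped with a proper, continuous, homogeneous function $h:B\rightarrow[0,\infty)$.\end{defns}

The basic example is $\R^N$ with a norm. In general the origin is replaced by the compact set $h^{-1}(0)$, on which the dilations may act non-trivially.

\subsection{A three-dimensional block}

The matrix
\[ A=\begin{pmatrix}2&-1&0\\-1&2&-1\\0&-1&1\end{pmatrix}\in\mathrm{SL}_3(\Z) \]
has characteristic polynomial $x^3-5x^2+6x-1$, which has a root in each of the intervals $(3,4)$, $(1,2)$ and $(0,1)$. Write these roots as $e^{\mu_1},e^{\mu_2},e^{\mu_3}$, so that
\[ \mu_1>\mu_2>0>\mu_3. \]
Let $(a,b,y)$ be real linear co-ordinates on $\R^3$ in which $A=\mathrm{diag}(e^{\mu_1},e^{\mu_2},e^{\mu_3})$. The lattice remains the original $\Z^3$.

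Since $\mu_1,\mu_2>0$, each orbit of the one-parameter group $A^s$ in $W=\{(a,b)\neq(0,0)\}$ crosses the cylinder $a^2+b^2=1$ exactly once, and transversely. Therefore
\[ \delta:\R^3\rightarrow W,\qquad (\varphi,s,\eta)\mapsto(a,b,y)=\left(e^{\mu_1s}\cos\pi\varphi,\ e^{\mu_2s}\sin\pi\varphi,\ e^{\mu_3s}\eta\right) \]
is a universal covering. It intertwines $s\mapsto s+1$ with $A$, and so defines the structure of a linear manifold on
\[ E=\R_\varphi\times(\R/\Z)_s\times\R_\eta. \]
The Euler field is complete on $W$, hence also on $E$.

Give the $\varphi$-line its standard cell structure, with vertices the integers. The \emph{open star} of a vertex $v$ is $(v-1,v+1)$, and its \emph{dual cell} is $[v-\frac12,v+\frac12]$. The open star of an edge is its interior, and its dual cell is its midpoint.

\begin{lemma}\label{BLOCK}There are continuous homogeneous functions on $E$ as follows:
\begin{enumerate}
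\item for each cell $c$, a function $u_c:E\rightarrow[0,\infty]$ of $\varphi$ alone, which is positive exactly on the open star of $c$ and infinite exactly on the dual cell of $c$;
\item a function $w:E\rightarrow[0,\infty)$ that tends to infinity with $|\eta|$, uniformly in $\varphi$ and $s$.
\end{enumerate}\end{lemma}
\begin{proof}The function
\[ u=\left(\frac{|b|^{\mu_1}}{|a|^{\mu_2}}\right)^{1/(\mu_1-\mu_2)}=\left(\frac{|\sin\pi\varphi|^{\mu_1}}{|\cos\pi\varphi|^{\mu_2}}\right)^{1/(\mu_1-\mu_2)} \]
is continuous with values in $[0,\infty]$. The first expression shows that it is homogeneous. The second shows that it depends only on $\varphi$, vanishes exactly on $\Z$, and is infinite exactly on $\frac12+\Z$.

For an edge $e$, let $u_e$ equal $u$ on $e$ and $0$ elsewhere. For a vertex $v$, put
\[ u_v=\begin{cases}\infty&\text{if }|\varphi-v|\leq\frac12,\\ u&\text{if }\frac12\leq|\varphi-v|\leq1,\\ 0&\text{if }|\varphi-v|\geq1.\end{cases} \]
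These functions are continuous. The dilations form a connected group and preserve the locus $ab=0$. They therefore preserve each level $\varphi\in\frac12\Z$ and each strip between consecutive levels. It follows that the $u_c$ are homogeneous.

For the second part, put $\alpha_j=\mu_j/(\mu_j-\mu_3)\in(0,1)$ for $j=1,2$. Then $\alpha_j\mu_3+(1-\alpha_j)\mu_j=0$, and so
\begin{align*} w&=|y|^{\alpha_1}|a|^{1-\alpha_1}+|y|^{\alpha_2}|b|^{1-\alpha_2}\\
&=|\eta|^{\alpha_1}|\cos\pi\varphi|^{1-\alpha_1}+|\eta|^{\alpha_2}|\sin\pi\varphi|^{1-\alpha_2} \end{align*}
has the required properties.\end{proof}

\subsection{Cutting out a cubical complex}

By the \emph{grid} in $\R^n$ we mean the product cell structure, whose cells are the cubes $c=c_1\times\cdots\times c_n$. Open stars and dual cells of cubes are defined as products. The following is a variant of the standard cubical subdivision of a simplicial complex.

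\begin{lemma}\label{GRID}A finite simplicial complex $K$ of dimension $d$ is homotopy equivalent to a finite subcomplex of the grid in $\R^{2d+2}$.\end{lemma}
\begin{proof}After barycentric subdivision, the vertices of $K$ are coloured by $0,\ldots,d$, and no simplex has two vertices of the same colour. Name the vertices of colour $i$ as $(i,1),\ldots,(i,m_i)$. Let $C$ be the set of points $(p_i,t_i)_{i=0}^d$ of $\prod_i\left([1,m_i]\times[0,1]\right)$ such that
\begin{itemize}
\item $\max_it_i=1$;
\item $p_i\in\Z$ whenever $t_i>0$;
\item the vertices $(i,p_i)$ with $t_i>0$ span a simplex of $K$.
\end{itemize}
This is a subcomplex of the grid. It is covered by the subcomplexes $C_{(i,p)}=C\cap\{p_i=p,\ t_i=1\}$, one for each vertex of $K$.

A family of these has a common point if and only if the corresponding vertices span a simplex $\sigma$. In that case, shrinking $t_j$ to zero for each colour $j$ not appearing in $\sigma$ deformation retracts the intersection onto a product of intervals. The nerve theorem \cite[thm. 10.6]{Bjorner} now gives $C\simeq K$.\end{proof}

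Write $\Lambda_0$ for the restriction of $\Lambda_{E^n}$ to the deformation retract $T^n\subset E^n$. The vector bundle $\Lambda_0\otimes\R$ is a sum of flat line bundles with positive monodromy, and so is trivial.

\begin{prop}\label{CUT}Let $C$ be a finite connected subcomplex of the grid in $\R^n$, and $F$ a local system of lattices on $C$. There are a gauged linear manifold $B$ of dimension $3n+\rk F$ and a homotopy equivalence $B\simeq C\times T^n$ under which $\Lambda_B\cong F\oplus\Lambda_0$.\end{prop}
\begin{proof}We work in $E^n=\R^n_\varphi\times T^n\times\R^n_\eta$. For a cube $c$, put
\[ u_c(\varphi)=\min_iu_{c_i}(\varphi_i). \]
This is continuous and homogeneous, positive exactly on the open star of $c$, and infinite exactly on its dual cell. The open stars form a locally finite family, so
\[ h_C=\max_{c\not\subseteq C}u_c:\R^n\rightarrow[0,\infty] \]
is also continuous, and is homogeneous as a function on $E^n$. Let $U=\{h_C<\infty\}\subset\R^n$.

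\emph{Step I: the shape of $U$.} The complement of $U$ is the union of the dual cells of the cubes not contained in $C$. In the barycentric subdivision of the grid, this is the full subcomplex spanned by the barycentres of those cubes. By $(*)$, $U$ deformation retracts onto $C$.

The dual cells of the vertices cover $\R^n$. Hence $U$ is covered by the dual cells of the finitely many vertices of $C$, and in particular is bounded. For finite $r$, the set $\{h_C\leq r\}$ is closed in $\R^n$ and contained in $U$, and is therefore compact.

\emph{Step II: the case $F=0$.} Let
\[ B_0=U\times T^n\times\R^n\subset E^n. \]
This open set is invariant under dilations, because $h_C$ is homogeneous. Its Euler field is therefore complete. Let $w_i$ be the function $w$ of lemma \ref{BLOCK} on the $i$th factor. Then
\[ h_0=h_C+\sum_{i=1}^nw_i \]
is finite, continuous and homogeneous on $B_0$. On $\{h_0\leq r\}$, the co-ordinate $\varphi$ stays in a compact subset of $U$ and $\eta$ is bounded. So $h_0$ is a gauge.

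\emph{Step III: general $F$.} Extend $F$ to a neighbourhood $O$ of $C$ in $\R^n$. After multiplying $C$ and $O$ by a large integer at the outset, we may assume that $O$ contains the open star of every vertex of $C$. In particular, $U\subseteq O$.

Let $B$ be the total space of the pullback of the flat bundle $F\otimes\R$ to $B_0$. It is a linear manifold, with the stated homotopy type and lattice. Its Euler field is complete: the dilation by $\lambda$ transports a vector $f$ along the orbit of its base point and multiplies it by $\lambda$.

For each vertex $v$ of $C$, choose a parallel norm $\|\cdot\|_v$ on $F\otimes\R$ over the open star of $v$, which is contractible. The function $\min(u_v,\|f\|_v)$, extended by zero outside the star, is finite and continuous on $B$. It is homogeneous, since the condition $u_v>0$ is preserved by dilations. Put
\[ h=h_0+\sum_v\min(u_v,\|f\|_v). \]
Over the dual cell of $v$ we have $u_v=\infty$, and so $h\geq h_0+\|f\|_v$ there. These finitely many closed cells cover $U$. Hence $h$ is proper.\end{proof}

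\begin{remark}It is essential that we passed to the universal cover of $W$. The developing map of $B$ is in general far from injective, and different sheets over the same point are cut in different ways. This is why $B$ can be more complicated than a quotient of a domain in $\R^N$ of the kind used in \cite{Inoue,Tsuchihashi,Sankaran}.\end{remark}

\section{From linear manifolds to cone complexes}\label{CONE}

\subsection{Compactification}

Let $(B,h)$ be a gauged linear manifold of dimension $N$. Put
\[ \hat B=\{(b,z)\in B\times\R\mid h(b)+|z|>0\}. \]
This is a linear manifold with lattice $\hat\Lambda=\Lambda_B\oplus\Z$. The function $h+|z|$ is positive and homogeneous on it. So $\hat B\cong Q\times\R_{>0}$, where
\[ Q=\hat B/\R_{>0}\cong\{h+|z|=1\}. \]
The space $Q$ is Hausdorff, and it is compact because $h$ is proper.

The Euler field of $\hat B$ has no zeros. A small slice transverse to it maps injectively to $Q$. Indeed, if two points of the slice differ by a dilation $\lambda$, then comparing the values of $h+|z|$ shows that $\lambda$ is close to $1$, and hence equal to $1$. Thus $Q$ has an atlas of charts to the sphere $(\R^{N+1}\setminus0)/\R_{>0}$, with transition maps in $\GL_{N+1}(\Z)$. Over the domain of such a chart, $\hat B$ is identified with an open cone in $\R^{N+1}\setminus0$.

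A \emph{polytope} in $Q$ is a subset of the domain of a chart that corresponds to a strongly convex rational polyhedral cone. Being connected, it then has this form in every chart containing it. We pass freely between polytopes in $Q$ and their preimages in $\hat B$, which are cones without their apex.

\begin{lemma}\label{TRIANG}The set $Q_+=\{z\geq0\}\subset Q$ has a finite triangulation whose simplices are polytopes.\end{lemma}
\begin{proof}Choose a metric on $Q$, and $\epsilon>0$ such that every set of diameter less than $3\epsilon$ lies in a chart. Write $Q_+$ as a finite union of polytopes $P_1,\ldots,P_l$ of diameter less than $\epsilon$. Suppose by induction that $P_1\cup\cdots\cup P_{j-1}$ has a triangulation $T$, each simplex of which lies in some $P_i$.

Let $T'\subseteq T$ be the subcomplex generated by the simplices that meet $P_j$. Then $|T'|\cup P_j$ lies in a chart. In that chart, choose a finite arrangement of rational hyperplanes such that $P_j$ and the simplices of $T'$ are unions of its cells. Subdividing barycentrically at rational points, we obtain a triangulation $T''$ of $|T'|\cup P_j$ that restricts to a subdivision of $T'$.

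Extend this subdivision over $T$ by coning each simplex not in $T'$ from a rational interior point, in order of increasing dimension. We now have triangulations of $|T|$ and $|T''|$ that agree on $|T|\cap|T''|=|T'|$. Any two of their simplices therefore meet in a union of common faces. If they meet at all, they lie in one chart, where their intersection is convex. It is then a single face. So the union of the two is a triangulation of $P_1\cup\cdots\cup P_j$.\end{proof}

\subsection{Semistability}

We use the theorem of Knudsen, Mumford and Waterman \cite[ch. III, thm. 4.1]{KKMS}. It states that for a finite complex of compact rational polytopes with compatible integral structures, there are an integer $m\geq1$ and a subdivision into simplices that are unimodular for the lattice refined by $1/m$.

\begin{prop}\label{SEMISTABLE}The set $\hat B\cap\{z\geq0\}$ is the union of a finite simplicial complex $\Sigma$ of cones such that
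\begin{enumerate}
\item each cone is generated by part of a basis of $\hat\Lambda$;
\item the primitive generator of each ray has $z=0$ or $z=1$.
\end{enumerate}\end{prop}
\begin{proof}Begin with the triangulation of lemma \ref{TRIANG}. We achieve the first condition by star subdivisions at lattice points, exactly as for fans \cite[\S2.6]{Fulton}.

Call a ray \emph{vertical} if $z>0$ on it, and \emph{horizontal} otherwise. Each cone $\sigma$ is the sum of the face $\sigma'$ spanned by its vertical rays and the face $\sigma''$ spanned by its horizontal rays. Let $\hat\Lambda_m=\Lambda_B\oplus m\Z$. Since $\sigma$ is unimodular and $z$ vanishes on $\sigma''$, we have
\begin{align}\label{split} \hat\Lambda_m\cap\langle\sigma\rangle=(\hat\Lambda_m\cap\langle\sigma'\rangle)\oplus(\hat\Lambda\cap\langle\sigma''\rangle), \end{align}
where the brackets denote the linear span.

The slices $\sigma'\cap\{z=1\}$ form a finite complex of compact rational simplices. By the theorem just quoted, there are an $m$ and a subdivision of the cones $\sigma'$ into cones that are unimodular for $\hat\Lambda_m$ and have all their generators at $z=m$. Extend it to each $\sigma$ by adding $\sigma''$. By (\ref{split}), all the resulting cones are unimodular for $\hat\Lambda_m$.

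Finally, apply the automorphism $(b,z)\mapsto(b,z/m)$ of $\hat B$, which carries $\hat\Lambda_m$ onto $\hat\Lambda$.\end{proof}

We regard $\Sigma$ also as a triangulation of $Q_+$. Write $\Delta$ and $L$ for its full subcomplexes on the vertical and horizontal vertices, respectively. Then $|L|=\{z=0\}$ and $Q_+\setminus|L|\cong B$. By $(*)$,
\begin{align}\label{retract} B\simeq\Delta. \end{align}
The slices of the cones of $\Sigma$ at $z=1$ are strongly convex lattice polyhedra that decompose $B$. Thus \emph{a gauged linear manifold is of finite type}.

\subsection{Stable classification}

\begin{thm}\label{CLASS}A real vector bundle $\xi$ on $K$ is stably isomorphic to $F\otimes\R$, for some local system of lattices $F$, if and only if there are an integer $n$, an integral affine manifold $B$ of finite type, and a homotopy equivalence $B\simeq K\times T^n$ under which $TB$ is stably the pullback of $\xi$. One can always take $n=2\dim K+2$.\end{thm}
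\begin{proof}Given $B$, let $F$ be the restriction of $\Lambda_B$ to $K\times\{0\}$. Conversely, given $F$, lemma \ref{GRID} and proposition \ref{CUT} provide a gauged $B\simeq K\times T^n$ with $TB\cong(F\oplus\Lambda_0)\otimes\R$. It is of finite type, and $\Lambda_0\otimes\R$ is trivial.\end{proof}

\begin{prop}\label{SHARP}A connected integral affine manifold of finite type with finite fundamental group is isomorphic to $\R^N$.\end{prop}
\begin{proof}Its universal cover is a finite union of polyhedra. The developing map takes each of these homeomorphically onto a closed subset of $\R^N$. So it is a proper local homeomorphism, hence a covering, hence an isomorphism. A finite group of affine transformations has a fixed point, and therefore the deck group is trivial.\end{proof}

\section{From cone complexes to rigid spaces}\label{FORM}

\subsection{Glueing}

Let $\Sigma$ be as in proposition \ref{SEMISTABLE}. For a cone $\sigma\in\Sigma$, let $M_\sigma$ be the group of sections of the dual of $\hat\Lambda$ over $\sigma$. It is a lattice of rank $N+1$ containing $z$. Write $t$ for the monomial corresponding to $z$, and put
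\[ \X_\sigma=\Spf\left(\text{$t$-adic completion of }\Z[\sigma^\vee\cap M_\sigma]\right). \]
If $\sigma$ has no vertical ray, then $t$ is invertible and $\X_\sigma$ is empty. We also set $\X_\emptyset=\emptyset$.

For a face $\tau$ of $\sigma$, restriction identifies $M_\sigma$ with $M_\tau$ and gives an open immersion $\X_\tau\hookrightarrow\X_\sigma$. These immersions are compatible with composition, and $\X_\tau\cap\X_{\tau'}=\X_{\tau\cap\tau'}$ inside $\X_\sigma$. Since any two cones of $\Sigma$ meet in a single face or not at all, the $\X_\sigma$ glue to a formal scheme $\X$ over $\Z[\![t]\!]$.

\begin{prop}\label{GLUE}The formal scheme $\X$ is proper and strictly semistable of relative dimension $N$ over $\Z[\![t]\!]$. Its special fibre is a union of smooth complete toric varieties over $\Z$, with dual complex $\Delta$.\end{prop}
\begin{proof}Suppose that $\sigma$ has vertical generators $v_0,\ldots,v_p$ and $q$ horizontal generators. Complete these to a basis of $\hat\Lambda$. By subtracting multiples of $v_0$, we may assume that $z$ vanishes on the added vectors. In the dual basis,
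\begin{align}\label{chart} \X_\sigma=\Spf\ \Z[\![t]\!]\{x_0,\ldots,x_p,y_1,\ldots,y_q,e_1^{\pm1},\ldots,e_{N-p-q}^{\pm1}\}/(x_0\cdots x_p-t). \end{align}
This proves strict semistability.

For a simplex $\tau$ of $\Delta$, let $Y_\tau$ be the locus where the co-ordinates belonging to the vertices of $\tau$ vanish, in the charts $\X_\sigma$ with $\sigma\supseteq\tau$. It does not meet the other charts, since on the overlap with such a chart one of these co-ordinates is inverted. So $Y_\tau$ is a closed subscheme of the special fibre $\X_0$.

The lattices $M_\sigma$ with $\sigma\supseteq\tau$ are all identified with $M_\tau$. Hence $Y_\tau$ is the smooth toric variety whose fan consists of the cones $\sigma/\langle\tau\rangle$. This fan is complete: a point in the relative interior of $\tau$ has $z>0$, so the cones containing $\tau$ fill out a neighbourhood of it in the manifold $\hat B$.

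Thus $\X_0$ is the union of the finitely many closed subschemes $Y_v$, each proper over $\Z$. It is therefore separated and proper \cite[\textbf{I}.5.5.4, \textbf{II}.5.4.5]{EGA}. A family of the $Y_v$ has a common point exactly when the $v$ span a simplex $\tau$, and then its intersection is $Y_\tau$. So the dual complex is $\Delta$, and remains so over any field.\end{proof}

Choose $\varpi\in k$ with $0<|\varpi|<1$. Base change along $\Z[\![t]\!]\rightarrow k^\circ$, $t\mapsto\varpi$, gives a formal scheme $\X_{k^\circ}$. Let $X$ be its generic fibre. We need two standard results:
\begin{itemize}
\item the generic fibre of a proper admissible formal $k^\circ$-scheme is proper (L\"utkebohmert \cite{Lutkebohmert} for discretely valued $k$, and Temkin \cite[\S4]{Temkin} in general);
\item the Berkovich generic fibre of a strictly semistable formal $k^\circ$-scheme deformation retracts onto a copy of the dual complex of its special fibre \cite[\S5]{Berkovich}.
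\end{itemize}

\begin{thm}\label{MAIN}Let $K$ have dimension $d$, and put $n=2d+2$. There is a proper, strictly semistable formal scheme $\X$ of relative dimension $3n$ over $\Z[\![t]\!]$, glued from the charts (\ref{chart}) by monomial maps, whose special fibre has toric components and dual complex homotopy equivalent to $K\times T^n$.

For every $k$ and $\varpi$, its generic fibre $X$ is smooth, proper and geometrically connected, and $X^\mathrm{Berk}\simeq K\times T^n$.\end{thm}
\begin{proof}Lemma \ref{GRID} and proposition \ref{CUT}, with $F=0$, give a gauged linear manifold $B\simeq K\times T^n$ of dimension $3n$. Propositions \ref{SEMISTABLE} and \ref{GLUE} give $\X$. Its generic fibre is smooth by (\ref{chart}). By the two results just quoted and (\ref{retract}), it is proper and
\[ X^\mathrm{Berk}\simeq\Delta\simeq B\simeq K\times T^n. \]
The same holds over any complete extension of $k$, so $X$ is geometrically connected.\end{proof}

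For the rest of the paper, $B$, $\X$ and $X$ are those of this proof.

\subsection{Coherent and de Rham cohomology}

\begin{thm}\label{COH}In the homotopy category of differential graded $k$-algebras,
\[ \RG(X,\sh O_X)\cong C^*(K\times T^n;k), \]
and $C^*(K;k)$ is a retract of $\RG(X,\Omega_X^\bullet)$. In particular, every non-vanishing Massey product in $H^*(K;k)$ gives one in the de Rham cohomology of $X$.\end{thm}
\begin{proof}Let $S$ be the topological space underlying $\X_{k^\circ}$.

\emph{Step I: constant coefficients.} Let $P$ be the set of non-empty simplices of $\Delta$, topologised so that the closure of the point $\tau$ is $P_\tau=\{\sigma\supseteq\tau\}$. There are continuous maps
\[ S\longrightarrow P\longleftarrow|\Delta|. \]
The first sends a point to the set of components containing it. The second sends a point to the set of vertices at which its barycentric co-ordinate is largest. The preimage of $P_\tau$ is the stratum $Y_\tau$ on the left, and on the right it is star-shaped about the barycentre of $\tau$.

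Constant sheaves on an irreducible space have no higher cohomology. So $P_\tau$ and both its preimages have the cohomology of a point. The Mayer--Vietoris resolution for the closed covering $\{P_v\}$ now shows that for any ring $R$, the two pullbacks give a multiplicative identification
\[ \RG(S,R)\cong C^*(\Delta;R). \]

\emph{Step II: the structure sheaf.} Let $R=k^\circ/\varpi$, and regard the $Y_\tau$ as toric varieties over $R$. The Mayer--Vietoris resolution of the constant sheaf $R$ on $S$ maps to the resolution
\[ 0\rightarrow\sh O/\varpi\rightarrow\bigoplus_{\dim\tau=0}\sh O_{Y_\tau}\rightarrow\bigoplus_{\dim\tau=1}\sh O_{Y_\tau}\rightarrow\cdots, \]
whose exactness can be checked one monomial at a time in (\ref{chart}). A complete toric variety has $\RG(Y_\tau,\sh O)=R$; the argument of \cite[\S3.5]{Fulton} works over any ring. Hence $\RG(S,k^\circ/\varpi)\rightarrow\RG(S,\sh O/\varpi)$ is a quasi-isomorphism.

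By flatness and induction, the same holds modulo each power of $\varpi$. The complex $\RG(S,k^\circ)$ is represented by a finite complex of finite free modules, and $\RG(S,\sh O)$ by the finite \v Cech complex of the charts, whose terms are $\varpi$-adically complete and flat. We may therefore pass to the limit. Inverting $\varpi$ and applying Tate's acyclicity theorem, we find that the algebra homomorphism
\begin{align}\label{qis} \RG(S,k)\longrightarrow\RG(X,\sh O_X) \end{align}
is a quasi-isomorphism. Since $\Delta\simeq K\times T^n$, this is the first statement.

\emph{Step III: the de Rham complex.} The homomorphisms $k\rightarrow\Omega_X^\bullet\rightarrow\sh O_X$ of sheaves of differential graded algebras factor (\ref{qis}) through $\RG(X,\Omega^\bullet_X)$. So $C^*(K\times T^n;k)$ is a retract of the de Rham algebra. It remains to note that $K$ is a retract of $K\times T^n$.\end{proof}

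\subsection{The boundary divisor}

The co-ordinates $y_j$ of (\ref{chart}) cut out a simple normal crossing divisor $D\subset X$, the toric boundary.

\begin{prop}\label{LOGCY}The line bundle $\Omega_X^{3n}(\log D)$ is trivial. The dual complex of $D$ is $L$, a closed manifold of dimension $3n-1$. If $d\geq1$, then $\pi_1(L)\cong\pi_1(K)\times\Z^n$.\end{prop}
\begin{proof}Logarithmic differentiation identifies $\Omega^1_X(\log D)$ with $(M_\sigma/z)\otimes\sh O_X$ on each chart, compatibly with the glueing. The monodromy of these lattices has determinant one, because $\det A=1$. This proves the first statement.

A family of horizontal vertices defines divisors with a common point exactly when it spans a simplex $\tau$ of $L$. The cones $\sigma/\langle\tau\rangle$ with $\sigma\supseteq\tau$ then form a fan whose support is the half-space $z\geq0$. So the intersection of these divisors is the generic fibre of the completion of a proper toric scheme over $\Z[t]$. It is the analytification of a complete toric variety, and in particular connected. The dual complex is therefore $L$, whose underlying space is the closed hypersurface $\{z=0\}$ of $Q$.

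Finally, $|L|\cong h^{-1}(1)\simeq B\setminus h^{-1}(0)$. The closed set $h^{-1}(0)$ lies in the submanifold $\{\eta=0\}$, which has codimension $n\geq4$. By general position, removing it does not change the fundamental group of $B$.\end{proof}

\end{document}
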